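\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}

\title{On the Limits of Charity for Chores:\\ Impossibility and Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envy-freeness up to any item (EFX) when $m$ indivisible chores are
divided among $n$ agents and some chores may be left unallocated. For goods,
giving fewer than $n$ items to charity makes EFX achievable under arbitrary
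monotone valuations. We show that no such theorem holds for chores. For every
$n\ge4$ we construct instances with submodular costs in which no EFX partial
allocation gives any agent more than $\log^* m+10$ chores, so almost every chore
must be discarded. With three agents, we show that it may be necessary to discard
$\lfloor m/4\rfloor-4$ chores. For supermodular costs, both bounds persist under
any multiplicative approximation of EFX. On the positive side, we prove that for
fixed $n$ every instance with monotone costs has an EFX partial allocation with a
bundle of $(1-o(1))\log^* m$ chores. Hence, for every fixed $n\ge4$, the number of
chores that can always be allocated is $\Theta(\log^* m)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic goal of fair division is to distribute items so that nobody would rather
have someone else's share. Indivisible items can make this impossible, and much of
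the literature is therefore concerned with relaxations. \emph{Envy-freeness up to
one item} (EF1) asks that any envy be removable by deleting a suitably chosen item
\citep{Budish11}. It can be achieved under general monotone preferences, both for
goods \citep{LMMS04} and for chores \citep{BSV21}.

\emph{Envy-freeness up to any item} (EFX) asks that the choice of the deleted item
not matter \citep{CKMPSW19}. We now know that this is too much to ask of a
complete allocation. Counterexamples exist for chores \citep{CS24,HT26} and, more
recently, for goods \citep{AMMMSSW26}.

For goods the failure is mild. The ``little charity'' theorem of \citet{CKMS21}
states that, under arbitrary monotone valuations, there is an EFX allocation of
all but at most $n-1$ goods, where $n$ is the number of agents. The loss does not
grow with the number of goods. For chores, the same bound is known for bi-valued
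additive costs \citep{ZW24} and for costs with binary marginals \citep{TWYZ25}.
The counterexamples above do not exclude a general theorem of this kind. To our
knowledge, the following question has remained open:

\begin{quote}
\emph{Under monotone costs, can EFX always be achieved by discarding a number of
chores that depends only on the number of agents? If not, how many chores can
always be allocated?}
\end{quote}

We answer the first part in the negative for every $n\ge3$, and the second part up
to a constant factor for every fixed $n\ge4$. The contrast with goods is extreme.
The number of chores that can be allocated does tend to infinity with the number
of available chores, but only as fast as the iterated logarithm.

\subsection{Our Contributions}

We consider $n$ agents with monotone cost functions over $m$ chores. An allocation
may leave out any set of chores, and it must be EFX among the agents. Our main
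negative results are the following:

\begin{itemize}
\item For every $n\ge4$ there are instances, with only two distinct cost
functions, in which every bundle of every EFX partial allocation has at most
$\log^* m+10$ chores (Theorem~\ref{th:four}).
\item For $n=3$ there are instances in which every EFX partial allocation leaves
out at least $\lfloor m/4\rfloor-4$ chores (Theorem~\ref{th:three}).
\end{itemize}

Both statements hold for submodular costs. For supermodular costs they hold even
for $\alpha$-EFX, for any prescribed $\alpha\ge1$ (Corollary~\ref{cor:classes}).
The restrictions on $n$ are natural: a complete EFX allocation exists whenever all
agents but one have the same cost function, and in particular when $n=2$
(Observation~\ref{obs:identical}).

We then show that the iterated logarithm is the right answer. Every instance with
monotone costs has an EFX partial allocation in which some bundle has at least
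$\log^* m-\log^*(n\log^* m)-O(1)$ chores (Theorem~\ref{th:positive}). For fixed
$n\ge4$, the largest bundle size that can be guaranteed is therefore
$(1+o(1))\log^* m$, and the total number of chores that can be guaranteed is
$\Theta(\log^* m)$ (Corollary~\ref{cor:tight}).

Both directions rest on Ramsey theory. A coloring of small sets of chores with no
large monochromatic set gives an instance with no large EFX allocation.
Conversely, Ramsey's theorem makes arbitrary cost functions regular enough to
allocate a bundle of nearly the same size.

\subsection{Related Work}

We discuss the work closest to ours and refer to \citet{Survey23} for a broader
account of discrete fair division.

\paragraph{EFX and charity for goods.}
\citet{PR20} proved that EFX allocations exist for identical valuations and for
two agents. \citet{CGH19} proposed donating goods in order to obtain EFX together
with high Nash welfare. \citet{CKMS21} bounded the number of donated goods by
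$n-1$, and this was improved to $n-2$ \citep{BCFF22,Mahara24}. Some charity is
necessary, even for three agents with submodular valuations \citep{AMMMSSW26}.

\paragraph{EFX and charity for chores.}
\citet{CS24} gave the first instance with no complete EFX allocation, using three
agents with superadditive costs. Later counterexamples cover subadditive and
submodular costs \citep{Christoforidis26}, additive costs with $n\ge4$
\citep{HT26}, and costs with binary marginals \citep{LLTZ26}. These results
concern complete allocations. For additive costs, complete EFX allocations exist
when $m\le2n$ \citep{KMS23}, and complete $2$-EFX allocations always exist
\citep{GM25}. Partial allocations appear in the results of \citet{ZW24} and
\citet{TWYZ25} mentioned above. \citet{ACGMM23} study a different relaxation, in
which chores may be duplicated.

\paragraph{Techniques.}
Our cost functions share two features with those of \citet{CS24}: a bundle becomes
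expensive for an agent when it contains one of her designated patterns, and a
chore of zero marginal cost forces its owner to be envy-free. Our coloring comes
from the deterministic coin tossing of \citet{CV86}, viewed as a coloring of shift
graphs. Shift graphs were used for hypergraph Ramsey lower bounds by
\citet{DLR95}. The Ramsey upper bound that we use is due to \citet{ER52}. We
include proofs of the versions we need.

\subsection{Paper Outline}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:negative} contains
the impossibility results, and Section~\ref{sec:positive} proves the matching
guarantee. We close with two open questions.

\section{Preliminaries}\label{sec:prelim}

An instance has a set $N=\{1,\dots,n\}$ of agents, a set $M=\{1,\dots,m\}$ of
chores, and a cost function $c_i:2^M\to\mathbb{R}_{\ge0}$ for each agent $i$. We
write $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\setminus\{e\}$. Logarithms are to
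base $2$, and $\log^* x$ is the least number of applications of $\log$ that brings
$x$ to a value at most $1$.

\paragraph{Cost functions.}
All cost functions satisfy $c(\emptyset)=0$ and are monotone: $c(S)\le c(T)$
whenever $S\subseteq T$. A function is \emph{submodular} if
$c(S+e)-c(S)\ge c(T+e)-c(T)$ for all $S\subseteq T$ and $e\notin T$. It is
\emph{supermodular} if the reverse inequality always holds.

\paragraph{Partial allocations.}
A \emph{partial allocation} is a tuple $X=(X_1,\dots,X_n)$ of pairwise disjoint,
possibly empty, subsets of $M$, called bundles. It is \emph{complete} if the
bundles cover $M$. We impose no condition on the unallocated chores.

\begin{definition}[$\alpha$-EFX]
Let $\alpha\ge1$. A partial allocation $X$ is $\alpha$-EFX if
$c_i(X_i-e)\le\alpha\, c_i(X_j)$ for all agents $i\ne j$ and all $e\in X_i$. It is
EFX if this holds with $\alpha=1$.
\end{definition}

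The next fact is known; see \citet{PR20} for goods and \citet{BNV23} for identical
chore costs. It shows that a counterexample needs either three distinct cost
functions, or two that are each shared by at least two agents.

\begin{observation}\label{obs:identical}
If all agents but one have the same cost function $c$, then a complete EFX
allocation exists.
\end{observation}

\begin{proof}
Choose a partition of $M$ into $n$ bundles that maximizes the minimum cost $\mu$
under $c$. Subject to this, minimize the number of bundles of cost $\mu$, and then
maximize their total size. If $c(S-e)>\mu$ for some bundle $S$ and some $e\in S$,
then moving $e$ to a bundle of cost $\mu$ contradicts this choice. So an agent with
cost function $c$ can hold any bundle. The remaining agent takes the bundle that is
cheapest for her.
\end{proof}

\section{Impossibility of Bounded Charity}\label{sec:negative}

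We first describe a family of cost functions and record what EFX means for them.
We then specialize it to four or more agents and to three agents.

\subsection{The Cost Functions}

For a nonempty set $S\subseteq M$, call $\max S$ its \emph{top} and
$S^-=S-\max S$ its \emph{body}. The empty set has an empty body. Fix an integer
$K\ge1$, and give each agent $i$ a family $\cF_i$ of $K$-element subsets of $M$. A
set $S$ is \emph{$i$-heavy} if its body contains a member of $\cF_i$. Define
\begin{equation}\label{eq:cost}
c_i(S)=
\begin{cases}
0, & S=\emptyset,\\
m+\max S, & S \text{ is $i$-heavy},\\
\max S, & \text{otherwise.}
\end{cases}
\end{equation}
Enlarging a set cannot lower its top or shrink its body, so $c_i$ is monotone.
Disjoint nonempty sets have different tops.

An $i$-heavy set has at least $K+1$ chores. We say that agent $i$ is
\emph{overloaded} in a partial allocation $X$ if $X_i$ is $i$-heavy and
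$|X_i|\ge K+2$.

\begin{lemma}\label{lem:basic}
Let $X$ be an EFX partial allocation for the costs \eqref{eq:cost}, and let
$i\ne j$.
\begin{enumerate}
\item[(a)] If $|X_i|\ge2$, then $X_j\neq\emptyset$, and $X_j$ is $i$-heavy or
$\max X_j>\max X_i$.
\item[(b)] If $i$ is overloaded, then $X_j$ is $i$-heavy and $\max X_j>\max X_i$.
\end{enumerate}
In particular, at most one agent is overloaded.
\end{lemma}

\begin{proof}
For (a), take any $e$ in the body of $X_i$. Its removal does not change the top, so
\[
c_i(X_j)\ge c_i(X_i-e)\ge\max X_i>0.
\]
Thus $X_j$ is nonempty. If it is not $i$-heavy, then its cost is $\max X_j$, which
must exceed $\max X_i$ because the tops differ.

For (b), fix $F\in\cF_i$ with $F\subseteq X_i^-$. Since $|X_i^-|\ge K+1$, there is
a chore $e\in X_i^-\setminus F$. The set $X_i-e$ is still $i$-heavy and has the same
top, so $c_i(X_j)\ge m+\max X_i$. A set that is not $i$-heavy costs at most $m$.
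Hence $X_j$ is $i$-heavy, and its top is larger than that of $X_i$.

Finally, by (b), each of two overloaded agents would have a smaller top than the
other.
\end{proof}

\subsection{Four or More Agents}

We will choose the families so that every moderately large set is heavy for all
agents, while no set of exactly $K+1$ chores is. The following coloring does this.

\begin{lemma}\label{lem:coloring}
There are an integer $K\le\log^* m+5$ and a red--blue coloring of the $K$-subsets
of $M$ such that every set of at least $K+5$ chores contains both a red and a blue
$K$-subset.
\end{lemma}

\begin{proof}
Call a labeling $f$ of the increasing $k$-tuples of $M$ \emph{proper} if
\[
f(x_1,\dots,x_k)\ne f(x_2,\dots,x_{k+1})
\qquad\text{whenever } x_1<\dots<x_{k+1}.
\]
For $k=1$, the identity is a proper labeling with $m$ labels.

Suppose that $f$ is proper on $k$-tuples and uses a set of $q\ge2$ labels. Write
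these as binary strings of length $\lceil\log q\rceil$. Define
$f'(x_1,\dots,x_{k+1})=(j,b)$, where $j$ is the first position at which
$f(x_1,\dots,x_k)$ and $f(x_2,\dots,x_{k+1})$ differ, and $b$ is the $j$-th bit of
$f(x_1,\dots,x_k)$. If $f'(x_2,\dots,x_{k+2})$ were also $(j,b)$, then the $j$-th
bit of $f(x_2,\dots,x_{k+1})$ would be both different from $b$ and equal to $b$. So
$f'$ is proper on $(k+1)$-tuples, and it uses at most $2\lceil\log q\rceil$ labels.

If $q\le4w$ and $w\ge8$, then $2\lceil\log q\rceil\le2\log w+6\le4\log w$. Starting
from $w=m$, we therefore reach at most $32$ labels within $\log^* m$ steps. Three
further steps reduce the number of labels to at most $10$, $8$ and $6$. We obtain a
proper labeling $f$ of $k$-tuples with values in $\{1,\dots,6\}$, for some
$k\le\log^* m+4$.

Set $K=k+1$. Color $\{x_1<\dots<x_K\}$ red if
$f(x_1,\dots,x_k)<f(x_2,\dots,x_{k+1})$, and blue otherwise. A set of $K+5=k+6$
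chores, listed in increasing order, has seven windows of $k$ consecutive chores.
Neighboring windows have different labels. Seven labels from $\{1,\dots,6\}$ can be
neither strictly increasing nor strictly decreasing, so the sequence has both an
ascent and a descent. These give a red and a blue $K$-subset.
\end{proof}

\begin{theorem}\label{th:four}
For every $n\ge4$ and every $m$, there is an instance with at most two distinct
monotone cost functions in which every bundle of every EFX partial allocation has
at most $\log^* m+10$ chores.
\end{theorem}

\begin{proof}
Take $K$ and the coloring from Lemma~\ref{lem:coloring}. Split the agents into a
red group and a blue group, each with at least two members. Let $\cF_i$ consist of
the $K$-sets that have the color of agent $i$, and use the costs \eqref{eq:cost}.

Let $X$ be an EFX partial allocation. We claim that nobody is overloaded. Suppose
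that agent $r$ is. By symmetry, assume that she is red. By
Lemma~\ref{lem:basic}(b), the body of every other bundle contains a red $K$-set. In
particular, every bundle has at least two chores.

Take two blue agents $p$ and $q$, named so that $\max X_p<\max X_q$.
Lemma~\ref{lem:basic}(a), applied with $i=q$ and $j=p$, shows that the body of
$X_p$ contains a blue $K$-set. It also contains a red one, so it has at least $K+1$
chores. Since $p$ is blue, she is overloaded. Now both $p$ and $r$ are overloaded,
contrary to Lemma~\ref{lem:basic}. This proves the claim.

If some bundle had at least $K+6$ chores, its body would contain $K$-sets of both
colors, and its owner would be overloaded. Hence every bundle has at most
$K+5\le\log^* m+10$ chores.
\end{proof}

\subsection{Three Agents}

The preceding proof uses two agents of each color. With three agents we replace
this by an algebraic property: a set that is heavy for two agents will
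automatically be heavy for the third.

\begin{theorem}\label{th:three}
For every $m$, there is an instance with three agents and monotone costs in which
every EFX partial allocation leaves at least $\lfloor m/4\rfloor-4$ chores
unallocated.
\end{theorem}

\begin{proof}
Split $M$ into four classes, each with at least $\lfloor m/4\rfloor$ chores, and
index them by the elements of $\mathbb{F}_2^2$. Let $v_1,v_2,v_3$ be the nonzero
vectors of $\mathbb{F}_2^2$. Set $K=2$, let $\cF_i$ consist of the pairs of chores
whose class indices differ by $v_i$, and use the costs \eqref{eq:cost}.

Whether a set is heavy depends on the classes that its body meets:
\begin{itemize}
\item If the body meets at most one class, the set is heavy for nobody.
\item If it meets exactly two classes, the set is heavy for exactly one agent.
\item If it meets at least three classes, the set is heavy for all three agents and
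has at least $4=K+2$ chores.
\end{itemize}
Consequently, the owner of a bundle that is heavy for two agents is overloaded.

Let $X$ be an EFX partial allocation. We first show that nobody is overloaded.
Suppose that agent $r$ is. By Lemma~\ref{lem:basic}(b), the other two bundles $X_p$
and $X_q$ are $r$-heavy. Assume that $\max X_p<\max X_q$. By
Lemma~\ref{lem:basic}(a), the bundle $X_p$ is also $q$-heavy. So $p$ is overloaded
as well, a contradiction. It follows that every body meets at most two classes.

Next, at most two bodies are nonempty. Otherwise, by Lemma~\ref{lem:basic}(a), the
bundle with the smallest top would be heavy for both of the other agents, and its
owner would be overloaded.

We now show that some class has at most one chore in the union of the bodies. This
is clear if at most one body is nonempty. So let $X_p$ and $X_q$ have nonempty
bodies, with $\max X_p<\max X_q$. By Lemma~\ref{lem:basic}(a), the bundle $X_p$ is
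$q$-heavy. Its body therefore meets exactly two classes, whose indices differ by
$v_q$. The indices of the two remaining classes also differ by $v_q$. There are two
cases:
\begin{itemize}
\item The body of $X_q$ misses one of the two remaining classes. Then no body meets
that class.
\item The body of $X_q$ meets both. Then $X_q$ is $q$-heavy. Since $q$ is not
overloaded, her body has just two chores, one from each of these classes.
\end{itemize}
In either case some class has at most one chore in the bodies. At most three more
of its chores are tops, and the rest of the class is unallocated.
\end{proof}

\subsection{Extension to Submodular and Supermodular Costs}

A violation of EFX is a strict comparison between two sets, so it survives any
transformation that preserves strict comparisons. Transfers of this kind have been
used for complete allocations by \citet{AMMMSSW26} and \citet{Christoforidis26}.

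\begin{corollary}\label{cor:classes}
Theorems~\ref{th:four} and~\ref{th:three} hold with submodular costs. For every
$\alpha\ge1$, they also hold with supermodular costs and with $\alpha$-EFX in place
of EFX. In both cases all marginal costs can be taken strictly positive.
\end{corollary}

\begin{proof}
For a cost function $c$ of the form \eqref{eq:cost}, put
$\rho(S)=(m+1)c(S)+|S|$. This function is integer-valued and has
$\rho(\emptyset)=0$. Moreover, $\rho(T)\ge\rho(S)+1$ whenever $S\subsetneq T$ or
$c(S)<c(T)$. Let $\beta=\max\{2,\alpha\}$ and define
\[
c'(S)=1-2^{-\rho(S)},\qquad c''(S)=\beta^{\rho(S)}-1.
\]
Both functions vanish on $\emptyset$ and have strictly positive marginals. For
$S\subsetneq T$ and $e\notin T$ we have
\begin{align*}
c'(S+e)-c'(S)&\ge2^{-\rho(S)-1}\ge2^{-\rho(T)}>c'(T+e)-c'(T),\\
c''(T+e)-c''(T)&\ge\beta^{\rho(T+e)-1}\ge\beta^{\rho(S+e)}>c''(S+e)-c''(S).
\end{align*}
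So $c'$ is submodular and $c''$ is supermodular. If $c(T)>c(S)$, then
$c'(T)>c'(S)$ and
\[
c''(T)\ge\beta\,c''(S)+\beta-1>\alpha\,c''(S).
\]
Apply the transformation to every agent. A partial allocation that is EFX for the
costs $c_i'$, or $\alpha$-EFX for the costs $c_i''$, is then EFX for the costs
$c_i$, and the bounds carry over.
\end{proof}

\section{EFX with a Large Bundle}\label{sec:positive}

We now show that Theorem~\ref{th:four} is asymptotically optimal. Throughout this
section the cost functions are arbitrary monotone functions.

\begin{theorem}\label{th:positive}
There is an absolute constant $C$ such that every instance with $n$ agents and
$m\ge2$ chores has an EFX partial allocation in which some bundle has at least
$\log^* m-\log^*(n\log^* m)-C$ chores.
\end{theorem}

The proof restricts attention to bundles drawn from a suitable family of sets. We
say that an agent has a jump at size $k$ if, within the family, no $(k-1)$-set costs
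her more than a $k$-set. She can then hold $k$ chores without violating EFX towards
any bundle of size at least $k$. Across sizes where she has no jump, we will be
able to make her bundle cheap in comparison with smaller bundles. Ramsey's theorem
provides a family in which both properties can be used.

\subsection{Large Families}

Fix a target size $s\ge1$. A \emph{family} is a collection of $(s+1)$-subsets of
$M$. A \emph{$t$-bit coloring} assigns a string in $\{0,1\}^t$ to every nonempty
subset of $M$ of size at most $s$. A set $Y$ is \emph{homogeneous} for such a
coloring if, for each $k\in\{1,\dots,s\}$, all $k$-subsets of $Y$ have the same
color.

\begin{definition}[$d$-large]
Let $d\ge0$ be an integer. A family $\cY$ is $d$-large if, for every
$(2^d-1)$-bit coloring, some member of $\cY$ is homogeneous.
\end{definition}

A $d$-large family is nonempty, and it is $d'$-large for all $0\le d'\le d$. For a
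property $\cP$ of $k$-sets, let $\cY[k,\cP]$ denote the subfamily of those members
of $\cY$ all of whose $k$-subsets satisfy $\cP$. For example, in a member of
$\cY[k,\,c_i\le\theta]$ every $k$-subset costs agent $i$ at most $\theta$.

\begin{lemma}\label{lem:split}
Let $\cY$ be $(d+1)$-large and let $1\le k\le s$.
\begin{enumerate}
\item[(a)] For every property $\cP$, at least one of $\cY[k,\cP]$ and
$\cY[k,\neg\cP]$ is $d$-large.
\item[(b)] For every agent $i$ there is a number $\theta$ such that both
$\cY[k,\,c_i\ge\theta]$ and $\cY[k,\,c_i\le\theta]$ are $d$-large.
\item[(c)] If $|Z|\le s$, the members of $\cY$ that are disjoint from $Z$ form a
$d$-large family.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that neither subfamily is $d$-large. For each of them, choose a
$(2^d-1)$-bit coloring under which it has no homogeneous member. Concatenate the
two colorings, and append a bit that records $\cP$ on $k$-sets and is zero on other
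sets. This gives a $(2^{d+1}-1)$-bit coloring, so some $Y\in\cY$ is homogeneous for
it. The last bit places $Y$ in one of the two subfamilies, and $Y$ is homogeneous
for the coloring chosen for that subfamily. This is a contradiction.

For (b), consider the finitely many values that $c_i$ takes on $k$-sets. Let
$\theta$ be the largest of them for which $\cY[k,\,c_i\ge\theta]$ is $d$-large. It
exists because the smallest value gives $\cY$ itself. The family
$\cY[k,\,c_i>\theta]$ either is empty or is the family corresponding to the next
value, so it is not $d$-large. By (a), the family $\cY[k,\,c_i\le\theta]$ is
$d$-large.

For (c), apply (a) to singletons and the property of lying in $Z$. No member of
$\cY$ is contained in $Z$, so the other alternative holds.
\end{proof}

The next lemma is a quantitative form of Ramsey's theorem. Only sets of size at most
$s$ are colored, which is why the coefficient of $s$ is one.

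\begin{lemma}\label{lem:ramsey}
There is an absolute integer constant $C$ such that, if
$\log^* m\ge s+\log^*(ns)+C$, then the family of all $(s+1)$-subsets of $M$ is
$ns(2n+s)$-large.
\end{lemma}

\begin{proof}
Let $d=ns(2n+s)$, $p=s2^d$, $q=2^p$ and $L=2s+1$. For $1\le k\le s$, let $R_k$ be
the least integer such that every $q$-coloring of the $k$-subsets of an
$R_k$-element set has a monochromatic set of size $L$.

We first show that $m\ge R_s$ suffices. Given a $(2^d-1)$-bit coloring, label each
$s$-set by the list of colors of its $s$ nonempty initial segments. This uses at
most $q$ labels, so some set $H$ of size $2s+1$ is monochromatic. Let $Y$ consist of
the first $s+1$ elements of $H$. Every $k$-subset of $Y$ with $k\le s$ is an initial
segment of an $s$-subset of $H$. Hence $Y$ is homogeneous.

To bound $R_s$, we use the argument of \citet{ER52}. Clearly $R_1\le qL$. Let
$k\ge2$, $t=R_{k-1}$ and $Q=q^{t^{k-1}}$. Consider a $q$-coloring $\chi$ of the
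$k$-subsets of a set $V_0$ of size $(2Q)^t$. For $j=1,\dots,t$, pick
$x_j\in V_{j-1}$. Classify the other elements $y\in V_{j-1}$ by the values
$\chi(T+y)$, where $T$ ranges over the $(k-1)$-subsets of $\{x_1,\dots,x_j\}$, and
let $V_j$ be a largest class. There are at most $Q$ classes, so
$|V_j|\ge|V_{j-1}|/(2Q)$ and there is some $y\in V_t$.

Color each $(k-1)$-subset $T$ of $\{x_1,\dots,x_t\}$ by $\chi(T+y)$. This coloring
has a monochromatic set of size $L$. That set is monochromatic for $\chi$ too,
because $\chi(T+x_j)=\chi(T+y)$ whenever $T\subseteq\{x_1,\dots,x_{j-1}\}$.
Therefore
\[
R_k\le(2Q)^t\le q^{2t^k}\le2^{2pR_{k-1}^{\,s}}.
\]
Put $z_k=4spR_k^{\,s}$. Since $4\le 4sp\le z_{k-1}\le2^{z_{k-1}/2}$, we obtain
\[
z_k\le4sp\cdot2^{z_{k-1}/2}\le2^{z_{k-1}}.
\]
Also $z_1\le4sp(qL)^s$, so $\log\log z_1=O(n^2s^2)$. It follows that
\[
\log^*R_s\le\log^*z_s\le s-1+\log^*z_1\le s+\log^*(ns)+O(1).
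\]
For a sufficiently large absolute constant $C$, the hypothesis gives
$\log^*m>\log^*R_s$, and hence $m>R_s$.
\end{proof}

\subsection{Constructing the Allocation}

\begin{definition}[Jump]
Let $i\in N$ and $1\le k\le s$. The pair $(i,k)$ is a jump of a family $\cY$ if
$c_i(A)\le c_i(B)$ whenever $A$ is a $(k-1)$-subset of a member of $\cY$ and $B$ is
a $k$-subset of a possibly different member of $\cY$.
\end{definition}

Every pair $(i,1)$ is a jump, and a jump of a family is a jump of all its
subfamilies.

\begin{lemma}\label{lem:allocation}
If some family is $ns(2n+s)$-large, then there is an EFX partial allocation with a
bundle of exactly $s$ chores.
\end{lemma}

\begin{proof}
We choose a family, then the bundle sizes, and then the bundles.

\paragraph{The family.}
Let $D=2n+s$. Start with the given family $\cY$ and with $d=nsD$. As long as $\cY$
has a $(d-D)$-large subfamily with an additional jump, replace $\cY$ by that
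subfamily and decrease $d$ by $D$. This happens at most $n(s-1)\le ns-1$ times. We
end with a $d$-large family $\cY$, where $d\ge D$, such that
\begin{equation}\label{eq:maximal}
\text{every $(d-D)$-large subfamily of $\cY$ has the same jumps as $\cY$.}
\end{equation}
From now on, jumps refer to $\cY$ unless stated otherwise.

\paragraph{The sizes.}
Let
\[
\kappa=\min_{i\in N}\,\max\{k:(i,k)\text{ is a jump}\},
\]
and suppose that agent $1$ attains the minimum. Set $k_1=\ell_1=s$. For $i\ne1$,
let $k_i$ be the least $k\ge\kappa$ such that $(i,k)$ is a jump, which exists by the
definition of $\kappa$. Set $\ell_i=k_i-1$. Renumber the agents other than $1$ so
that
\[
s=k_1\ge k_2\ge\dots\ge k_n\ge\kappa.
\]
By these choices, for every agent $i$,
\begin{equation}\label{eq:nojump}
(i,k)\text{ is not a jump whenever }\kappa<k\le\ell_i.
\end{equation}
Agent $i$ will receive $k_i$ chores. We will ensure that no $\ell_i$-subset of her
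bundle costs her more than any other bundle. For $i\ne1$ this is exactly the EFX
condition, and for $i=1$ it is stronger.

\paragraph{The bundles.}
We process the agents in the order $1,\dots,n$ and construct families
$\cY=\cY_1\supseteq\cY_2\supseteq\cdots$, where $\cY_i$ is $d_i$-large for
$d_i=d-2(i-1)$. The bundle $X_i$ will be a $k_i$-subset of a member of $\cY_i$.
There are two cases:

\begin{itemize}
\item $\ell_i<\kappa$. Let $X_i$ be any $k_i$-subset of a member of $\cY_i$, and put
$\cY_i'=\cY_i$.

\item $\ell_i\ge\kappa$. By Lemma~\ref{lem:split}(b), there is a number $\theta_i$
such that both
\[
\cY_i'=\cY_i[\kappa,\,c_i\ge\theta_i]
\qquad\text{and}\qquad
\cU_\kappa=\cY_i[\kappa,\,c_i\le\theta_i]
\]
are $(d_i-1)$-large. For $k=\kappa+1,\dots,\ell_i$, define
$\cU_k=\cU_{k-1}[k,\,c_i\le\theta_i]$. We claim that $\cU_k$ is $u_k$-large, where
$u_k=d_i-1-(k-\kappa)$. Note that $u_k\ge d_i-s\ge d-D$.

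The claim holds for $k=\kappa$. If it holds for $k-1$ but fails for $k$, then
$\cU_{k-1}[k,\,c_i>\theta_i]$ is $u_k$-large by Lemma~\ref{lem:split}(a). In the
members of this family, all $(k-1)$-subsets cost at most $\theta_i$ and all
$k$-subsets cost more than $\theta_i$. So $(i,k)$ is a jump of this family,
contradicting \eqref{eq:maximal} and \eqref{eq:nojump}. This proves the claim.

In particular, $\cU_{\ell_i}$ is nonempty. Let $X_i$ be a $k_i$-subset of one of its
members. Every $\ell_i$-subset of $X_i$ then costs agent $i$ at most $\theta_i$.
\end{itemize}

In both cases $\cY_i'$ is $(d_i-1)$-large. Let $\cY_{i+1}$ consist of its members
that are disjoint from $X_i$. This family is $(d_i-2)$-large by
Lemma~\ref{lem:split}(c), so the construction continues. The resulting bundles are
pairwise disjoint, and each is contained in a member of $\cY$.

\paragraph{Verification.}
Fix agents $i\ne j$ and an $\ell_i$-subset $A$ of $X_i$. We show that
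$c_i(A)\le c_i(X_j)$.

Suppose first that $i\ne1$ and $k_j\ge k_i$. Choose a $k_i$-subset $B$ of $X_j$.
Since $(i,k_i)$ is a jump and $|A|=k_i-1$, we have $c_i(A)\le c_i(B)\le c_i(X_j)$.

Otherwise $i=1$ or $k_j<k_i$. In either case $j>i$ and $\ell_i\ge\kappa$. Thus $X_j$
is contained in a member of $\cY_i'=\cY_i[\kappa,\,c_i\ge\theta_i]$. Choosing a
$\kappa$-subset $B$ of $X_j$ gives
\[
c_i(A)\le\theta_i\le c_i(B)\le c_i(X_j).
\]
Hence the partial allocation is EFX, and $|X_1|=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:positive}]
Let $C\ge0$ be as in Lemma~\ref{lem:ramsey}, and set
$s=\log^*m-\log^*(n\log^*m)-C$. If $s<1$, the empty allocation suffices. Otherwise
$ns\le n\log^*m$, so $\log^*m\ge s+\log^*(ns)+C$. Lemmas~\ref{lem:ramsey}
and~\ref{lem:allocation} now give the required allocation.
\end{proof}

Combining the two directions gives our final statement. Let $b(n,m)$ be the largest
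integer $b$ such that every instance with $n$ agents and $m$ chores has an EFX
partial allocation with a bundle of at least $b$ chores. Define $a(n,m)$ in the same
way for the total number of allocated chores.

\begin{corollary}\label{cor:tight}
For every fixed $n\ge4$, as $m\to\infty$,
\[
b(n,m)=(1+o(1))\log^*m
\qquad\text{and}\qquad
a(n,m)=\Theta(\log^*m).
\]
The same holds if only submodular, or only supermodular, instances are considered.
\end{corollary}

\begin{proof}
Theorem~\ref{th:positive} gives $a(n,m)\ge b(n,m)\ge(1-o(1))\log^*m$.
Theorem~\ref{th:four} and Corollary~\ref{cor:classes} give $b(n,m)\le\log^*m+10$
and $a(n,m)\le n(\log^*m+10)$ in each of the classes.
\end{proof}

\section{Conclusion and Future Work}

Under monotone preferences, EFX requires giving up fewer than $n$ goods, but it can
require giving up almost all chores. We showed that bounded charity fails for chores
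as soon as there are three agents, and that with any fixed number of at least four
agents only $\Theta(\log^*m)$ chores can be guaranteed. Our constructions use
non-additive costs and make no claim about the additive case.

Two questions remain. First, can three agents always be allocated a constant
fraction of the chores? Our results only give
$(1-o(1))\log^*m\le a(3,m)\le 3m/4+O(1)$. Second, what is the leading constant of
$a(n,m)$ for $n\ge4$? Our bounds place it between $1$ and $n$.

\end{document}
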